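\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A short proof of the large deviation principle\\ in fully coupled averaging for SDE's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{{\cal A}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}
\maketitle

{\footnotesize
We give a short proof, under the original assumptions, of Veretennikov's large deviation principle for a slow motion driven by a fast diffusion whose drift and diffusion coefficient both depend on the slow motion. The lower and the upper bound come from a single exponential moment estimate.}
\footnote{{\it AMS subject classifications.} 60F10, 60J60.}
\footnote{{\it Key words and phrases.} Large deviations, fully coupled averaging, principal eigenvalue.}

\section{Introduction}

Let the pair $(X,Y)=(X^\eps,Y^\eps)$ solve the It\^o equations
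\begin{equation}\label{sde}
\begin{aligned}
dX_t&=f(X_t,Y_t)\,dt, & X_0&=x_0,\\
dY_t&=\eps^{-2}B(X_t,Y_t)\,dt+\eps^{-1}C(X_t,Y_t)\,dW_t, & Y_0&=y_0.
\end{aligned}
\end{equation}
The slow motion $X$ lives in $R^d$ and the fast motion $Y$ on a smooth compact $\ell$-dimensional manifold $M$ without boundary. The process $W$ is an $\ell$-dimensional $({\cal F}_t)$-Wiener process, and $0<\eps\le1$. We study the large deviation principle (LDP) for $X$ as $\eps\to0$.

For $C$ independent of $x$ the LDP goes back to Freidlin \cite{F,FW}. The general case is due to Veretennikov \cite{V99}, with the proof corrected in \cite{V05}. That proof uses two nested time partitions, a Cram\'er change of measure, and approximations of the target path which keep the Legendre adjoints of its velocities bounded. Kifer \cite{Ki} treated hyperbolic and Markov fast motions, using elements of the same strategy.

Two other methods apply to wide classes of slow-fast systems. Puhalskii \cite{P16} proves a joint LDP for the slow motion and the occupation measure of the fast one. He allows a noncompact state space, and requires $CC^*$ to have Lipschitz derivatives in $y$. The method of Feng and Kurtz \cite{FK} reduces the LDP to a comparison principle for a Hamilton--Jacobi equation. Kraaij and Schlottke \cite{KS1,KS2} prove such principles for Hamiltonians containing the Donsker--Varadhan functional, without assuming the classical regularity condition in $x$.

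The proof below starts from the observation that, for (\ref{sde}), this classical condition does hold. A rescaling of the principal eigenfunction shows that the Hamiltonian $H$ of the problem satisfies
\[
|H(x,\beta)-H(x',\beta)|\le K(1+|\beta|)\,|x-x'|.
\]
The same computation gives, for every Lipschitz function $p(t,x)$,
\[
\eps^2\log E\exp\Big(\eps^{-2}\int_0^T\big[p(t,X_t)\dot X_t-H(X_t,p(t,X_t))\big]dt\Big)=O(\eps).
\]
Functions $p=p(t)$ yield the upper bound in the usual way. For the lower bound near a path $\varphi$ we take $p(t,x)$ to be a large positive multiple of $\varphi_t-x$. The integral is then at most $S(\varphi)+o(1)$ for every trajectory, where $S$ is the rate function, and it is very negative for trajectories far from $\varphi$. So the expectation must come from trajectories close to $\varphi$, and this is the lower bound. We do not change the measure, approximate $\varphi$, or examine the set where the Lagrangian is finite. Occupation measures and viscosity solutions do not appear either.

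Several ingredients are borrowed. The description of $H$ as a principal eigenvalue is used in \cite{FW,V05}. Correcting an exponential by the eigenfunction is the perturbed test function method \cite{E,FK}. Lemma \ref{L-main} is a quantitative form of the exponential martingale property on which Puhalskii's approach is based \cite{P04,P16}. The condition on $H$, and the quadratic penalty behind our choice of $p$, come from the uniqueness theory of Crandall and Lions \cite{CL}. Rescaling elliptic estimates is a standard device, and so is our argument for the upper bound (cf.\ \cite[Section 4.5]{DZ}). What appears to be new in this problem is the linear dependence on $|\beta|$ in Lemma \ref{L-eig}, and the direct passage from it to the lower bound.

Section 2 contains the statement, Section 3 four lemmas, and Section 4 the proof of the theorem. Besides It\^o's formula and the Markov property, we rely on two textbook facts about a single linear elliptic operator. They are stated in Section 3 and discussed in the Appendix.

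\section{Main result}

The hypotheses are those of \cite{V05}.
\begin{description}
\item[$(A_f)$] $f$ is a bounded Lipschitz function of $(x,y)$.
\item[$(A_C)$] $C$ is Lipschitz in $(x,y)$, and the matrix $a=CC^*$ is bounded and uniformly positive definite.
\item[$(A_B)$] $B$ is a bounded Lipschitz function of $(x,y)$.
\end{description}
They are understood in the charts of a fixed finite atlas of $M$. The generator of the fast motion with the slow variable frozen at $x$ is an operator $\A_x$ on $M$, given in these charts by
\[
\A_x=\tfrac12a^{ij}(x,y)\partial_i\partial_j+B^i(x,y)\partial_i .
\]
Let $y^x_t$ be the diffusion with this generator. Since $Y$ stays in the connected component of $y_0$, we take $M$ connected. The coefficients being Lipschitz, $(X,Y)$ is a Markov process. We write $E_{x,y}$ and $E_y$ to indicate starting points, and $\alpha\beta$ for the scalar product.

Fix $T>0$ and let $\rho$ be the uniform metric on $C([0,T];R^d)$. The LDP with normalizing coefficient $\eps^{-2}$ and good rate function $S$ means that the sets $\Phi(s)=\{S\le s\}$, $0\le s<\infty$, are compact, and that
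\begin{align}
\liminf_{\eps\to0}\eps^2\log P(X\in G)&\ge-\inf_GS\quad\text{for open }G,\label{lower}\\
\limsup_{\eps\to0}\eps^2\log P(X\in F)&\le-\inf_FS\quad\text{for closed }F.\label{upper}
\end{align}
The letter $K$ stands for positive constants that depend only on $M$ with its atlas, on $d$ and $T$, and on the bounds in the hypotheses. Its value may vary. We put $v=1+\sup|f|$.

\begin{Theorem}[Veretennikov]\label{T1}
Assume $(A_f)$, $(A_B)$, $(A_C)$. The limit
\[
H(x,\beta)=\lim_{t\to\infty}t^{-1}\log E_y\exp\Big(\beta\int_0^tf(x,y^x_s)\,ds\Big)
\]
exists, is finite and does not depend on $y$. It is convex and continuously differentiable in $\beta$. The function $L(x,\alpha)=\sup_\beta(\alpha\beta-H(x,\beta))$ is nonnegative and convex in $\alpha$. The family $X^\eps$ obeys the LDP in $C([0,T];R^d)$ with the good rate function
\[
S(\varphi)=\int_0^TL(\varphi_t,\dot\varphi_t)\,dt,
\]
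where $S(\varphi)=\infty$ unless $\varphi$ is absolutely continuous and $\varphi_0=x_0$.
\end{Theorem}

We prove the lower bound in an explicit form, uniform in $x_0,y_0$ and $\varphi$: if $S(\varphi)<\infty$, $\delta>0$ and $0<\eps\le1$, then
\begin{equation}\label{explicit}
P(\rho(X,\varphi)<\delta)\ge\exp\Big(-\frac{S(\varphi)+K\sqrt\eps}{\eps^2}\Big)-\exp\Big(-\frac{\delta^3}{32v\,\eps^{5/2}}\Big).
\end{equation}

\section{Auxiliary lemmas}

Put $\A_{x,\beta}=\A_x+\beta f(x,\cdot)$. Here are the two classical facts; $C^{2,1/2}$ denotes the usual H\"older space.

\begin{description}
\item[(F1)] {\it Krein--Rutman theorem.} For any $x,\beta$ there are a number $\lambda=\lambda(x,\beta)$, a strictly positive function $h=h_{x,\beta}\in C^{2,1/2}(M)$ with $\max h=1$, and a probability measure $\pi=\pi_{x,\beta}$ on $M$ such that $\A_{x,\beta}h=\lambda h$ and
\begin{equation}\label{pi}
\int\A_{x,\beta}\,g\,d\pi=\lambda\int g\,d\pi,\qquad g\in C^{2,1/2}(M).
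\end{equation}
Every solution $g\in C^{2,1/2}(M)$ of $\A_{x,\beta}g=\lambda g$ is a multiple of $h$.

\item[(F2)] {\it Schauder and Harnack inequalities.} Let $u>0$ be a $C^{2,1/2}$ solution of $\sigma^{ij}\partial_i\partial_ju+b^i\partial_iu+cu=0$ in the ball $\{|z|<4\}\subset R^\ell$. Suppose that $(\sigma^{ij})\ge\Lambda^{-1}I$, and that the coefficients and their Lipschitz constants are bounded by $\Lambda$. Then the $C^{2,1/2}$ norm of $u$ on $\{|z|\le1/2\}$ is at most $u(0)$ times a constant depending only on $\ell$ and $\Lambda$.
\end{description}

\begin{Lemma}\label{L-eig}
For all $x,x',\beta$, the function $h=h_{x,\beta}$ satisfies on $M$
\begin{equation}\label{eig}
|\log h|\le K(1+|\beta|),\qquad
\Big|\frac{\A_{x',\beta}h}{h}-\lambda(x,\beta)\Big|\le K(1+|\beta|)\,|x'-x| .
\end{equation}
For $\beta$ in a bounded set, the functions $h_{x,\beta}$ are bounded in $C^{2,1/2}(M)$.
\end{Lemma}

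\noindent{\bf Proof.} Taking $g=1$ in (\ref{pi}) gives $|\lambda|\le v|\beta|$. Choose $r_0\in(0,1]$ so that each $y\in M$ is the centre of a coordinate ball of radius $4r_0$ in one of the charts. Fix $y$, and set
\[
r=r_0(1+|\beta|)^{-1/2},\qquad u(z)=h(y+rz),\quad|z|<4 .
\]
Then
\[
\tfrac12a^{ij}\partial_i\partial_ju+rB^i\partial_iu+r^2(\beta f-\lambda)u=0,
\]
with $a,B,f$ evaluated at $(x,y+rz)$. Since $r\le1$ and $r^2|\beta|\le1$, (F2) applies with $\Lambda$ independent of $x,y,\beta$. This proves the last assertion. It also gives $|\nabla h(y)|\le Kr^{-1}h(y)$ and $|\nabla^2h(y)|\le Kr^{-2}h(y)$, so that
\[
|\nabla h|+|\nabla^2h|\le K(1+|\beta|)\,h .
\]
The bound on $\nabla h/h$ implies the first inequality in (\ref{eig}), because $M$ is compact and connected and $\max h=1$. The second follows from
\[
|\A_{x',\beta}h-\A_{x,\beta}h|\le K|x'-x|\,\big(|\nabla^2h|+|\nabla h|+|\beta|h\big).
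\]
\hfill QED

\begin{Lemma}\label{L-step}
The limit $H(x,\beta)$ exists and equals $\lambda(x,\beta)$. For all $x,y,\beta$ and $t\ge0$,
\begin{equation}\label{step}
\Big|\eps^2\log E_{x,y}\exp\big(\eps^{-2}\beta(X_t-x)\big)-tH(x,\beta)\Big|\le K(1+|\beta|)(\eps^2+t^2).
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} Let $h=h_{x,\beta}$. By It\^o's formula,
\[
h(y^x_t)\exp\Big(\beta\int_0^tf(x,y^x_s)\,ds-t\lambda\Big)
\]
is a local martingale. It is bounded on finite time intervals, so its mean is $h(y)$. By the first inequality in (\ref{eig}), $\log E_y\exp(\beta\int_0^tf(x,y_s^x)\,ds)$ differs from $t\lambda$ by at most $K(1+|\beta|)$. Hence $H=\lambda$.

For the coupled system started at $(x,y)$, the process
\begin{multline*}
h(Y_t)\exp\Big(-\eps^{-2}\int_0^t\frac{\A_{X_s}h}{h}(Y_s)\,ds\Big)\\
=h(Y_t)\exp\Big(\eps^{-2}\Big[\beta(X_t-x)-\int_0^t\frac{\A_{X_s,\beta}h}{h}(Y_s)\,ds\Big]\Big)
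\end{multline*}
has mean $h(y)$ for the same reason. Since $|X_s-x|\le vs$, the second inequality in (\ref{eig}) shows that the last integral is within $K(1+|\beta|)t^2$ of $tH(x,\beta)$. Bounding $h$ by the first inequality, we get (\ref{step}). \hfill QED

\begin{Lemma}\label{L-H}
The function $H$ is convex and continuously differentiable in $\beta$, and $H(x,0)=0$. There is a constant $K_0$, with the same dependence as $K$, such that
\begin{equation}\label{lip}
\begin{aligned}
|H(x',\beta)-H(x,\beta)|&\le K_0(1+|\beta|)\,|x'-x|,\\
|H(x,\beta')-H(x,\beta)|&\le v\,|\beta'-\beta|.
\end{aligned}
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} The limit formula gives $H(x,0)=0$ and, by H\"older's inequality, convexity. By (\ref{pi}),
\[
H(x',\beta)\int h_{x,\beta}\,d\pi_{x',\beta}=\int\A_{x',\beta}h_{x,\beta}\,d\pi_{x',\beta},
\]
and the first line of (\ref{lip}) follows from (\ref{eig}). Next, (\ref{pi}) with $g=h_{x,\beta'}$ reads
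\begin{equation}\label{diff}
H(x,\beta')-H(x,\beta)=(\beta'-\beta)\,\frac{\int f(x,\cdot)\,h_{x,\beta'}\,d\pi_{x,\beta}}{\int h_{x,\beta'}\,d\pi_{x,\beta}},
\end{equation}
which gives the second line.

Let $\beta'\to\beta$. By Lemma \ref{L-eig} the functions $h_{x,\beta'}$ are precompact in $C^2(M)$, and their limit points lie in $C^{2,1/2}(M)$. Each limit point $g$ is nonnegative, has maximum $1$, and solves $\A_{x,\beta}g=H(x,\beta)g$. So $g=h_{x,\beta}$ by (F1). Thus the fraction in (\ref{diff}) converges, and $H$ is differentiable in $\beta$. A differentiable convex function on $R^d$ is continuously differentiable \cite[Corollary 25.5.1]{R}. \hfill QED

\medskip

Let $\Gamma$ be the set of paths on $[0,T]$ that start at $x_0$ and have Lipschitz constant at most $v$. It is compact in $C([0,T];R^d)$, and $X\in\Gamma$. For a Lipschitz function
\[
p:[0,T]\times\{x:|x-x_0|\le vT\}\to R^d,
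\]
let $\|p\|$ be the sum of $\sup|p|$ and its Lipschitz constant, and put
\[
J_p(\psi)=\int_0^T\big[p(t,\psi_t)\dot\psi_t-H(\psi_t,p(t,\psi_t))\big]\,dt,\qquad\psi\in\Gamma .
\]

\begin{Lemma}\label{L-main}
The functional $J_p$ is continuous on $\Gamma$, and
\begin{equation}\label{main}
\big|\eps^2\log E\exp\big(\eps^{-2}J_p(X)\big)\big|\le K(1+\|p\|)\,\eps .
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} Let $\Delta=T/n$, $t_k=k\Delta$, $\beta_k=p(t_k,\psi_{t_k})$, and
\[
J^n_p(\psi)=\sum_{k=0}^{n-1}\big[\beta_k(\psi_{t_{k+1}}-\psi_{t_k})-\Delta H(\psi_{t_k},\beta_k)\big].
\]
On $[t_k,t_{k+1}]$ we have $|\psi_t-\psi_{t_k}|\le v\Delta$ and $|p(t,\psi_t)-\beta_k|\le K\|p\|\Delta$. So (\ref{lip}) gives
\[
\sup_\Gamma|J_p-J_p^n|\le K(1+\|p\|)/n .
\]
Each $J^n_p$ is continuous, hence so is $J_p$.

Now take $\psi=X$, and let $\xi_k$ be the $k$-th term of the sum. It is ${\cal F}_{t_{k+1}}$-measurable, and $\beta_k$ is a function of $X_{t_k}$. By the Markov property and (\ref{step}),
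\[
\big|\eps^2\log E\big(\exp(\eps^{-2}\xi_k)\mid{\cal F}_{t_k}\big)\big|\le K(1+\|p\|)(\eps^2+\Delta^2).
\]
Conditioning successively on ${\cal F}_{t_{n-1}},\dots,{\cal F}_{t_0}$, we find that the left side of (\ref{main}) is at most $K(1+\|p\|)(n\eps^2+1/n)$. Take $n=\lceil1/\eps\rceil$. \hfill QED

\section{Proof of Theorem 1}

{\bf 1.} The assertions about $H$ were proved in Lemmas \ref{L-step} and \ref{L-H}. The function $L$ is convex in $\alpha$ as a supremum of affine functions, and $L\ge0$ because $H(x,0)=0$. Since $H(x,\beta)\le v|\beta|$, we have $L(x,\alpha)=\infty$ for $|\alpha|>v$. Hence $S=\infty$ outside $\Gamma$.

\medskip
\noindent{\bf 2.} \underline{\bf The lower bound.} Let $S(\varphi)<\infty$, so that $\varphi\in\Gamma$. Put
\[
N=\eps^{-1/2},\qquad q_t=Ne^{2(K_0+1)(T-t)},\qquad p(t,x)=q_t(\varphi_t-x).
\]
Then $1+\|p\|\le KN$. For $\psi\in\Gamma$ write $z=\psi-\varphi$ and $\beta_t=p(t,\psi_t)=-q_tz_t$. By the definition of $L$ and by (\ref{lip}), for almost all $t$,
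\begin{align*}
\beta_t\dot\psi_t-H(\psi_t,\beta_t)
&=\big[\beta_t\dot\varphi_t-H(\varphi_t,\beta_t)\big]+\beta_t\dot z_t+\big[H(\varphi_t,\beta_t)-H(\psi_t,\beta_t)\big]\\
&\le L(\varphi_t,\dot\varphi_t)-q_tz_t\dot z_t+K_0|z_t|+K_0q_t|z_t|^2\\
&=L(\varphi_t,\dot\varphi_t)-\frac{d}{dt}\Big(\frac{q_t|z_t|^2}{2}\Big)+K_0|z_t|-q_t|z_t|^2 .
\end{align*}
Integrate, using $z_0=0$, $q_t\ge N$ and $K_0|z_t|\le K_0^2/(2N)+N|z_t|^2/2$. This gives
\begin{equation}\label{penalty}
J_p(\psi)\le S(\varphi)+\frac{K_0^2T}{2N}-\frac N2\int_0^T|z_t|^2\,dt,\qquad\psi\in\Gamma .
\end{equation}

\medskip
\noindent{\bf 3.} The path $z$ starts at $0$ and has Lipschitz constant at most $2v$. If $\rho(\psi,\varphi)\ge\delta$, then $|z_t|\ge\delta/2$ on an interval of length $\delta/(4v)$, and so $\int_0^T|z_t|^2dt\ge\delta^3/(16v)$. Combining (\ref{main}) with (\ref{penalty}), and recalling that $N\eps=1/N=\sqrt\eps$, we obtain
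\begin{multline*}
\exp(-\eps^{-2}K\sqrt\eps)\le E\exp\big(\eps^{-2}J_p(X)\big)\\
\le\exp\big(\eps^{-2}(S(\varphi)+K\sqrt\eps)\big)\Big[P(\rho(X,\varphi)<\delta)+\exp\Big(-\frac{\delta^3}{32v\,\eps^{5/2}}\Big)\Big].
\end{multline*}
This is (\ref{explicit}). As $\eps\to0$, the second term on the right of (\ref{explicit}) is negligible compared with the first. Therefore
\[
\liminf_{\eps\to0}\eps^2\log P(\rho(X,\varphi)<\delta)\ge-S(\varphi)\qquad\text{for every }\delta>0,
\]
and (\ref{lower}) follows.

\medskip
\noindent{\bf 4.} \underline{\bf The rate function is good.} We claim that
\begin{equation}\label{dual}
S(\varphi)=\sup_pJ_p(\varphi),\qquad\varphi\in\Gamma,
\end{equation}
where $p$ ranges over Lipschitz functions of $t$ alone. The inequality $J_p\le S$ holds by the definition of $L$.

For the converse, let $\beta^1=0,\beta^2,\dots$ be dense in $R^d$. Let $p_m(t)$ be the first of $\beta^1,\dots,\beta^m$ that maximizes $\beta\dot\varphi_t-H(\varphi_t,\beta)$ among them. The function $p_m$ is bounded and measurable, so the integral $J_{p_m}(\varphi)$ makes sense. Its integrand is nonnegative and increases with $m$ to $L(\varphi_t,\dot\varphi_t)$. Thus $J_{p_m}(\varphi)\to S(\varphi)$, whether or not $S(\varphi)$ is finite. By (\ref{lip}),
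\[
|J_p(\varphi)-J_{p_m}(\varphi)|\le2v\int_0^T|p(t)-p_m(t)|\,dt .
\]
Lipschitz functions are dense in $L_1$, and (\ref{dual}) is proved.

By (\ref{dual}) and Lemma \ref{L-main}, $S$ is lower semicontinuous on $\Gamma$. So each $\Phi(s)$ is a closed subset of $\Gamma$, and hence compact.

\medskip
\noindent{\bf 5.} \underline{\bf The upper bound.} Let $F$ be closed and $s<\inf_FS$. By (\ref{dual}), the sets $\{J_p>s\}$, which are open in $\Gamma$, cover the compact set $F\cap\Gamma$. Choose a finite subcover, given by $p^1,\dots,p^m$. By Chebyshev's inequality and (\ref{main}),
\[
P(X\in F)\le\sum_{i=1}^me^{-s/\eps^2}E\exp\big(\eps^{-2}J_{p^i}(X)\big)
\le\sum_{i=1}^m\exp\Big(-\frac{s-K(1+\|p^i\|)\eps}{\eps^2}\Big).
\]
Letting $\eps\to0$ and then $s\uparrow\inf_FS$ gives (\ref{upper}). Applied to the closed set $\{\psi:\rho(\psi,\Phi(s))\ge\delta\}$, this also yields the Freidlin--Wentzell form of the upper bound used in \cite{V05}. The proof of Theorem \ref{T1} is complete. \hfill QED

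\bigskip
\begin{center}{\bf APPENDIX}\end{center}

\noindent{\bf A. Comments on (F1).} The Krein--Rutman theorem \cite[Theorems 19.2 and 19.3]{D} concerns a compact linear operator $R$ on a Banach space ordered by a closed cone with nonempty interior. Suppose that $R$ maps every nonzero element of the cone into its interior. Then the spectral radius $\mu$ of $R$ is positive and is a simple eigenvalue, with an eigenvector $h$ in the interior of the cone. Moreover, $R^*\pi=\mu\pi$ for some nonzero positive functional $\pi$.

To deduce (F1), take $\kappa>v|\beta|$. The operator $\kappa-\A_{x,\beta}:C^{2,1/2}(M)\to C^{1/2}(M)$ is invertible, by the maximum principle, the Schauder estimates and the method of continuity \cite[Theorems 5.2 and 6.2]{GT}. Its inverse $R$ is compact as an operator on $C^{1/2}(M)$. By the strong maximum principle \cite[Theorem 3.5]{GT} and connectedness, $R$ maps nonzero nonnegative functions to strictly positive ones. So the theorem applies, and we put $\lambda=\kappa-1/\mu$.

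The equation $Rg=\mu g$ is equivalent to $\A_{x,\beta}g=\lambda g$. A positive functional on $C^{1/2}(M)$ is continuous in the uniform norm, so $\pi$ is a finite measure, which we normalize. Applying $R^*\pi=\mu\pi$ to $(\kappa-\A_{x,\beta})g$ gives (\ref{pi}).

\medskip
\noindent{\bf B. Comments on (F2).} The interior Schauder estimate \cite[Corollary 6.3]{GT} bounds the norm in question by a constant times $\sup_{|z|<1}u$. Since the $\sigma^{ij}$ are Lipschitz, the equation can be written in divergence form with bounded coefficients. Harnack's inequality \cite[Theorem 8.20]{GT} then bounds $\sup_{|z|<1}u$ by a constant times $u(0)$. Neither result imposes a sign condition on $c$.

\end{document}
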